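\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ov}{\overline}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\tr}{{\rm tr}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric $G^3$ Unification and Its Breaking\\[4pt]
to the Standard Model from Rigid D6-Branes}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a fully supersymmetric three-family $U(4)^3$ model from intersecting D6-branes on the $T^6/(Z_2\times Z_2')$ orientifold with discrete torsion. We prove that it has a direction, D- and F-flat to all orders in string perturbation theory, along which the observable gauge group is exactly $SU(3)_C\times SU(2)_L\times U(1)_Y$, with three net families and no fractionally charged exotics. All tadpoles cancel, and supersymmetry enforces the unification of the three $SU(4)$ couplings. The observable sector has no adjoint fields, no chiral exotics and no massless messengers. Its only extra fields are vector-like sextets, which take part in the symmetry breaking. We also prove that without discrete torsion the quasi-supersymmetric model of Li and Liu is the only three-family $U(N)^3$ configuration of its kind, and that it has no supersymmetric completion for $N\ge3$. Some vector-like matter stays massless in our vacuum, and the string-scale weak angle is $\sin^2\theta_W=3/14$.
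\end{abstract}

\section{Introduction}

A central aim of string phenomenology is to find vacua that contain the Standard Model (SM) and as little else as possible. Intersecting D-branes are well suited to this, because chiral fermions live at the intersections \cite{BDL} and their multiplicities are topological. Supersymmetric three-family models were first obtained on the $T^6/(Z_2\times Z_2)$ orientifold \cite{CSU}. The Pati-Salam models on this background have since been studied systematically \cite{CLL,scan}. Some of them have unified gauge couplings \cite{CLMN}, at the price of exotic states charged under both the observable and the hidden sector.

Li and Liu \cite{LL} proposed to look instead for ``natural'' Grand Unified Theories (GUTs), defined by four requirements:

(1) the gauge couplings unify;

(2) the gauge group contains the SM group, and the massless spectrum contains three families and Higgs doublets;

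(3) the gauge group can be broken to the SM group;

(4) the RR tadpoles cancel, and the observable branes preserve the supersymmetry of the background.

\noindent They found $G^3$ models in which three stacks are related by permutations of the three two-tori. Their Model I has $G=U(4)$ and exactly three bifundamental families. However, it needs anti-D6-branes, so supersymmetry is broken at the string scale and the NSNS tadpoles remain. TeV soft masses then require $\alpha_{\rm GUT}\sim10^{-8}$. Each stack also carries three adjoint multiplets. For property (3), massive open strings were proposed as Higgs fields, but no flat direction was exhibited.

Later searches for $G^3$ models with intersecting D6-branes concentrated on trinification \cite{CLN}. A recent scan on $T^6/(Z_2\times Z_2)$ found only four-family models with exotics \cite{MLS}, and the scan on $T^6/Z_6'$ found only two-family models with exotics \cite{GH}. Three-family $G^3$ quivers are known in other settings, namely D3-branes at $Z_3$ singularities \cite{LPT,AIQU,Cicoli} and Gepner orientifolds \cite{ADKS}. The adjoints can be removed by wrapping rigid cycles on orbifolds with discrete torsion \cite{BCMS,DT}, and three-family Pati-Salam models of this kind exist \cite{FZ,HRS,MSLW}. Rigidity makes property (3) harder to achieve, since a rigid stack cannot be split by an adjoint vacuum expectation value (VEV). As far as we know, no published intersecting D6-brane $G^3$ model has all four properties together with unbroken supersymmetry.

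In this paper we give such a model. Our results are the following.

(A) Without discrete torsion, quasi-supersymmetry cannot be avoided. No supersymmetric $U(N)^3$ model of factorizable branes with $N\ge3$ has the chiral spectrum of Model I on its observable stacks, whatever the hidden branes are.

(B) With discrete torsion, there is a supersymmetric, tadpole-free $U(4)^3$ model with exactly this chiral spectrum and with unified couplings. No massless state connects the observable and hidden sectors.

(C) The massless fields of this model have a flat direction, valid to all orders in $\alpha'$ and $g_s$, that breaks the observable group to exactly the SM group. A second flat direction gives the Pati-Salam group.

\noindent Result (C) is our main one. Its proof does not require the values of any couplings. The VEVs are chosen so that only two terms of the full superpotential can spoil F-flatness, and both are then cancelled by a choice of flavor directions.

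The cyclic arrangement of the observable stacks is taken from Ref.~\cite{LL}. Supersymmetric branes that contribute negatively to one tadpole were used in Refs.~\cite{MS,BCMS}, and odd family numbers were obtained from partly shared fixed points in Ref.~\cite{FZ}. Symmetry breaking by brane recombination appears in Ref.~\cite{BGO}, its description by quiver representations in Ref.~\cite{DFR}, and all-order flat directions of a Type IIB orientifold in Ref.~\cite{CELW}.

\section{Model Building from $T^6/(Z_2\times Z_2')$ Orientifolds with Rigid D6-Branes}

We first collect the rules of Ref.~\cite{BCMS} (see also Refs.~\cite{FZ,FH}), in a notation adapted to our problem. The six-torus is a product of three rectangular two-tori with radii $R_1^i$, $R_2^i$ and complex structure moduli $\chi_i=R_2^i/R_1^i$. Each nontrivial element of the orbifold group reflects two of the coordinates $z_i$, and with discrete torsion the Hodge numbers are $(h_{11},h_{21})=(3,51)$. We gauge $\Omega R$, where $R$ is complex conjugation. An odd number of the four classes of O6-planes must be exotic, {\it i.e.}, of positive charge and tension. We take the $\Omega R$-planes to be exotic and the others to be ordinary.

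Let $e_1,\dots,e_4$ be an orthonormal basis labelled by the fixed points $(0,0)$, $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$ of a two-torus. On the $i$-th torus a rigid stack $\sigma$ has coprime wrapping numbers $(n^i_\sigma,m^i_\sigma)$ and passes through two fixed points. We record these points in a vector $v^i_\sigma$:
\begin{equation}
\begin{array}{lcl}
(n,m)=({\rm odd},{\rm even}) &:& v=\pm e_1\pm e_2\ \ {\rm or}\ \ \pm e_3\pm e_4~,\\
(n,m)=({\rm even},{\rm odd}) &:& v=\pm e_1\pm e_3\ \ {\rm or}\ \ \pm e_2\pm e_4~,\\
(n,m)=({\rm odd},{\rm odd}) &:& v=\pm e_1\pm e_4\ \ {\rm or}\ \ \pm e_2\pm e_3~.
\end{array}
\label{types}
\end{equation}
The relative sign is a $Z_2$ Wilson line, and the overall signs fix the Chan-Paton representation of the orbifold group. A rigid brane carries one quarter of the untwisted charge of a bulk brane. In the twisted sector that leaves the $i$-th torus fixed, its charges at the 16 fixed points are $(n^i,m^i)$ times the entries of $v^j\otimes v^k$. Here and below $(ijk)$ is a cyclic permutation of $(123)$.

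The orientifold image $\sigma'$ has wrapping numbers $(n^i,-m^i)$ and the same vectors $v^i$. A stack of $N$ branes gives $U(N)$. The exception is a rigid stack with wrapping numbers $(1,0)^3$, which is its own image and gives $USp(2N)$.

\bigskip
\noindent I. Tadpole and K-theory Conditions
\medskip

The untwisted and twisted RR tadpoles cancel if, for $i=1,2,3$,
\begin{equation}
\sum_\sigma N_\sigma n^1_\sigma n^2_\sigma n^3_\sigma=-16~,\qquad
\sum_\sigma N_\sigma n^i_\sigma m^j_\sigma m^k_\sigma=-16~,
\label{untw}
\end{equation}
\begin{equation}
\sum_\sigma N_\sigma n^i_\sigma\; v^j_\sigma\otimes v^k_\sigma=0~.
\label{tw}
\end{equation}
A bulk brane counts four times in Eq.~(\ref{untw}) and does not enter Eq.~(\ref{tw}). The K-theory constraints require an even number of doublets on every $USp(2)$ probe \cite{Uranga}. They hold whenever all $N_\sigma$ are even \cite{BCMS,FZ}.

\bigskip
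\noindent II. Supersymmetry Conditions
\medskip

At the orbifold point a stack is supersymmetric if its angles $\theta_i=\arg(n^i+{\rm i}\,m^i\chi_i)$ obey
\begin{equation}
\theta_1+\theta_2+\theta_3=0\quad{\rm mod}\ 2\pi~.
\label{susy}
\end{equation}
If this holds for all stacks, RR tadpole cancellation implies NSNS tadpole cancellation.

\bigskip
\noindent III. Massless Spectrum
\medskip

A rigid stack has no massless adjoint chiral multiplets. For two different stacks $\sigma$ and $\tau$ we need the vector-like states as well as the chiral ones, so we perform the orbifold projection torus by torus. Define
\begin{equation}
I_i=n^i_\sigma m^i_\tau-m^i_\sigma n^i_\tau~,\qquad \delta_i=v^i_\sigma\cdot v^i_\tau~.
\end{equation}
Each ground state on the $i$-th torus has a fermionic degree, 0 or 1, and a parity under $z_i\to-z_i$.

If $I_i\ne0$, there is one state at each of the $|I_i|$ intersection points. The degree is 0 for $I_i<0$ and 1 for $I_i>0$. Only the common fixed points contribute to the trace of the reflection, each with the product of the two Chan-Paton signs times $(-1)^{\rm degree}$. Hence
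\begin{equation}
\#\,{\rm even}=\tfrac12\left(|I_i|-{\rm sgn}(I_i)\,\delta_i\right)~,\qquad
\#\,{\rm odd}=\tfrac12\left(|I_i|+{\rm sgn}(I_i)\,\delta_i\right)~.
\label{count}
\end{equation}
If the branes are parallel on this torus and $\delta_i=0$, they differ by a displacement or a Wilson line, and the whole sector is massive. If they are parallel and $\delta_i=\pm2$, there is one state of degree 0 with parity $\delta_i/2$, and one of degree 1 with the opposite parity.

A product of three ground states is orbifold invariant exactly when its three parities agree. It gives a chiral multiplet in $(N_\sigma,\ov N_\tau)$ if its total degree is odd, and one in the conjugate representation if it is even. The net number is
\begin{equation}
I_{\sigma\tau}=\tfrac14\left(I_1I_2I_3+I_1\delta_2\delta_3+\delta_1I_2\delta_3+\delta_1\delta_2I_3\right)~,
\label{inter}
\end{equation}
which is the intersection number of Ref.~\cite{BCMS}.

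In the $\sigma\sigma'$ sector, an intersection lying on an ordinary O6-plane gives an antisymmetric tensor. The net numbers of antisymmetric and symmetric tensors are $\frac12(I_{\sigma\sigma'}\pm I_{\sigma O6})$, with $I_{\sigma O6}=2(m^1m^2m^3+\sum_i m^in^jn^k)$.

\section{Supersymmetric $G^3$ Unification}

We look for three $U(N)$ stacks $a$, $b$, $c$ with
\begin{equation}
I_{ab}=I_{bc}=I_{ca}=3~,\qquad I_{ab'}=I_{bc'}=I_{ca'}=0~,
\label{want}
\end{equation}
and with no chiral symmetric or antisymmetric tensors. We first explain why the background of Ref.~\cite{LL} has to be changed.

\subsection{The Obstruction without Discrete Torsion}

In this subsection we work on $T^6/(Z_2\times Z_2)$ without discrete torsion, in the notation of Refs.~\cite{CPS,LL}. We set $\beta_i=1$ for a tilted torus, $\beta_i=0$ for a rectangular one, and $k=\beta_1+\beta_2+\beta_3$. The wrapping numbers are $(n^i,l^i)$, with $n^i-l^i$ even on a tilted torus. No permutation symmetry is assumed. We show:

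\medskip
{\it Three supersymmetric factorizable stacks that satisfy Eq.~(\ref{want}) and have no chiral tensors must have, up to relabelling, the wrapping numbers of the three-family Model I of Ref.~\cite{LL}. For $N\ge3$, no set of supersymmetric factorizable hidden branes cancels their tadpoles.}
\medskip

Attach to each stack the two vectors
\begin{align}
T&=(n^1n^2n^3,\,-n^1l^2l^3,\,-l^1n^2l^3,\,-l^1l^2n^3)~,\nonumber\\
S&=(l^1l^2l^3,\,-l^1n^2n^3,\,-n^1l^2n^3,\,-n^1n^2l^3)~,
\end{align}
with components labelled by $I=0,1,2,3$. The intersection numbers are
\begin{equation}
I_{ab}=2^{-k}(T_a\cdot S_b-T_b\cdot S_a)~,\qquad
I_{ab'}=-2^{-k}(T_a\cdot S_b+T_b\cdot S_a)~.
\end{equation}
The tadpole conditions are $\sum_\sigma N_\sigma T^I_\sigma=8$, where $N_\sigma$ is half the number of branes, {\it i.e.}, the rank of a unitary factor. Supersymmetry requires $\sum_I\kappa_IS_I=0$ and $\sum_IT^I/\kappa_I>0$, where the $\kappa_I$ are positive functions of the moduli. The second sum is proportional to the volume of the brane. Permutations of the tori, together with $90^\circ$ rotations of pairs of tori, permute the four values of $I$ arbitrarily.

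The absence of chiral tensors means $\prod_in^il^i=0$ and $\sum_IS_I=0$. If wrapping numbers vanish on two tori, then $S$ has at most one nonzero entry, so $S=0$. This would give $|I_{ab}|=|I_{ab'}|$, contrary to Eq.~(\ref{want}). So exactly one wrapping number vanishes, say $l^1$. Then $\sum_IS_I=0$ gives $(n^2,l^2)\propto(n^3,-l^3)$, and
\begin{equation}
T=g\,(p^2,q^2,0,0)~,\qquad S=\pm g\,pq\,(0,0,1,-1)~,
\end{equation}
with $p$, $q$ coprime and positive. Since the one-cycles are primitive, $g=2^{\beta_1}$ if $pq$ is odd, and $g=2^k$ if $pq$ is even. Each stack thus selects an edge of the tetrahedron with vertices $I$, namely the support of $T$.

For any two of the stacks, Eq.~(\ref{want}) requires $|T_a\cdot S_b|=|T_b\cdot S_a|=3\cdot2^{k-1}$. There are three cases.

(i) If the edges coincide, both products vanish.

(ii) If the edges are opposite, equality of the products gives $\{p_a,q_a\}=\{p_b,q_b\}$ and $|I_{ab}|=2^{1-k}g_ag_b\,pq\,|p^2-q^2|$. When nonzero, this is at least 12 for even $pq$ and at least 6 for odd $pq$.

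(iii) If the edges are adjacent, let $gp^2$ be the entry at the common vertex. Equality gives $(p_a,q_a)=(p_b,q_b)$ and $|I_{ab}|=2^{1-k}g_ag_b\,pq^3$. This is at least 4 for even $pq$, so $p=3$ and $q=1$.

\noindent The three edges are therefore pairwise adjacent. They cannot form a triangle, because each edge would need its larger entry at both ends. So they share a vertex, and $I_{ab}=3\cdot2^{1-\beta_3}$ and its cyclic versions force all tori to be tilted. We arrive at Model I:
\begin{equation}
T_a=(18,2,0,0)~,\qquad T_b=(18,0,2,0)~,\qquad T_c=(18,0,0,2)~.
\end{equation}

Supersymmetry of these stacks gives $\kappa_1=\kappa_2=\kappa_3$. With $s=T^1+T^2+T^3$, the hidden branes must supply
\begin{equation}
\sum N_\sigma T^0_\sigma=8-54N~,\qquad\sum N_\sigma s_\sigma=24-6N~.
\label{hid}
\end{equation}
The volume $T^0/\kappa_0+s/\kappa_1$ of a brane is at least that of its projection on the $\Omega R$-plane, which is $|T^0|/\kappa_0$. Hence $s\ge0$ for every supersymmetric brane, and $s>0$ if $T^0<0$. This excludes $N\ge4$.

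For $N=3$, consider a hidden brane with $T^0<0$, oriented so that all $n^i<0$. Its angles are $\pi-\phi_i$ with $|\phi_i|<\pi/2$ and $\sum_i\phi_i=\pm\pi$. So the $l^i$ are nonzero and of one sign, and $T^i\ge|n^i|$. Since $s\le6$, we get $|T^0|\le(s/3)^3\le4s/3$. The first sum in Eq.~(\ref{hid}) is then at least $-8$, whereas $-154$ is needed. This proves (A).

\subsection{The $U(4)^3$ Model}

We return to the orientifold of Section 2. On each torus define
\begin{equation}
\begin{array}{lll}
\bx=e_1+e_2~, & \by=-e_1-e_3~, & \bz=e_3-e_2~,\\
\bu_1=e_2-e_1~,\quad & \bu_2=e_4-e_3~,\quad & \bu_3=-e_3-e_4~.
\end{array}
\end{equation}
These vectors have squared length 2 and satisfy
\begin{gather}
\bx+\by+\bz=0~,\qquad \bu_1+\bu_2+\bu_3=\bx+2\by~,\label{lin}\\
\bx\cdot\by=\by\cdot\bz=\bz\cdot\bx=-1~,\qquad
\bu_r\cdot\bx=0~,\qquad\bu_r\cdot\by=1~,\qquad\bu_r\cdot\bz=-1~.\nonumber
\end{gather}
The model is given in Table~\ref{model}. Every entry is of the type required by Eq.~(\ref{types}).

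\begin{table}[ht]
\caption{D6-brane configuration of the supersymmetric $U(4)^3$ model. There are nine stacks $f_{rst}$, with $r,s,t\in\{1,2,3\}$ and $r+s+t=0$ mod 3. The bulk stack $d$ sits at a generic position, which is the same on the three tori.}
\label{model}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Stack & $N$ & $(n^1,m^1)(n^2,m^2)(n^3,m^3)$ & $(v^1,v^2,v^3)$ & Group\\
\hline\hline
$a$ & 4 & $(1,0)(2,1)(2,-1)$ & $(\bx,\by,\by)$ & $U(4)$\\
$b$ & 4 & $(2,-1)(1,0)(2,1)$ & $(\by,\bx,\by)$ & $U(4)$\\
$c$ & 4 & $(2,1)(2,-1)(1,0)$ & $(\by,\by,\bx)$ & $U(4)$\\
\hline
$h$ & 4 & $(-3,1)(-3,1)(-3,1)$ & $(\bz,\bz,\bz)$ & $U(4)$\\
$f_0$ & 10 & $(1,0)(1,0)(1,0)$ & $(\bx,\bx,\bx)$ & $USp(20)$\\
$f_{rst}$ & 2 & $(1,0)(1,0)(1,0)$ & $(\bu_r,\bu_s,\bu_t)$ & $USp(4)^9$\\
$d$ & 4 & $(1,0)(1,0)(1,0)$ & bulk & $U(4)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The configuration, with its orientifold images, is invariant under all permutations of the three tori. The cyclic permutation acts as $a\to b\to c\to a$, so it is enough to check one member of each cyclic set of conditions.

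The untwisted conditions (\ref{untw}) read
\begin{equation}
3\cdot4\cdot4-4\cdot27+10+9\cdot2+4\cdot4=-16~,\qquad -4-4\cdot3=-16~.
\end{equation}
In the twisted condition (\ref{tw}) with $i=1$, each pair $(s,t)$ occurs exactly once among the stacks $f_{rst}$. By Eq.~(\ref{lin}) the left-hand side is
\begin{equation}
4\,\by\otimes\by+8\,\bx\otimes\by+8\,\by\otimes\bx-12\,(\bx+\by)^{\otimes2}+10\,\bx\otimes\bx+2\,(\bx+2\by)^{\otimes2}~.
\end{equation}
The coefficients of $\bx\otimes\bx$, $\bx\otimes\by$ (or $\by\otimes\bx$) and $\by\otimes\by$ are $-12+10+2$, $8-12+4$ and $4-12+8$. All of them vanish. Every $N_\sigma$ is even, so the K-theory constraints hold as well.

For $a$, $b$ and $c$, Eq.~(\ref{susy}) is equivalent to $\chi_1=\chi_2=\chi_3$. For $h$ it then requires each angle to be $2\pi/3$, so that
\begin{equation}
\chi_1=\chi_2=\chi_3=3\sqrt3~.
\label{chi}
\end{equation}
The remaining stacks are supersymmetric for any moduli. In units of $R_1^1R_1^2R_1^3$, the three-cycles of $a$, $h$ and $f$ have volumes 31, 216 and 1. The total brane tension is thus $12\cdot31+4\cdot216+44=1280$ in these units. The O6-planes contribute $16(1-3\cdot27)=-1280$, so the dilaton tadpole cancels, as it should.

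Table~\ref{sectors} applies the rules of Section 2 to the sectors that involve $a$. The $ad$ and $ad'$ sectors are massive, because the branes are separated on the first torus. The sectors not listed follow by cyclic symmetry and the orientifold identification.

\begin{table}[ht]
\caption{Open string sectors of the stack $a$. A symbol such as $3^-$ denotes three ground states of odd parity on that torus. A dot marks a torus that is not needed for the conclusion.}
\label{sectors}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Sector & $(I_1,I_2,I_3)$ & $(\delta_1,\delta_2,\delta_3)$ & $T^2_1$ & $T^2_2$ & $T^2_3$ & Massless\\
\hline\hline
$ab$ & $(-1,-1,4)$ & $(-1,-1,2)$ & $1^-$ & $1^-$ & $1^+,3^-$ & 3\\
$aa'$ & $(0,-4,4)$ & $(2,2,2)$ & $1^+,1^-$ & $3^+,1^-$ & $1^+,3^-$ & $3+\ov3$\\
$ab'$ & $(1,-1,0)$ & $(-1,-1,2)$ & $1^+$ & $1^-$ & $\cdot$ & 0\\
$ah$ & $(1,5,-1)$ & $(-1,-1,-1)$ & $1^+$ & $\cdot$ & $1^-$ & 0\\
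$ah'$ & $(-1,1,-5)$ & $(-1,-1,-1)$ & $1^-$ & $1^+$ & $\cdot$ & 0\\
$af_0$ & $(0,-1,1)$ & $(2,-1,-1)$ & $\cdot$ & $1^-$ & $1^+$ & 0\\
$af_{rst}$ & $(0,-1,1)$ & $(0,1,1)$ & none & $\cdot$ & $\cdot$ & 0\\
\hline
\end{tabular}
\end{center}
\end{table}

It remains to decide whether the $aa'$ states are symmetric or antisymmetric. The lines $(2,1)$ and $(2,-1)$ through the origin meet at $(0,0)$, $(0,\frac12)$ and $(\frac12,\pm\frac14)$. So every $aa'$ intersection lies on an ordinary O6-plane of the class $(1,0)(0,1)(0,-1)$, and all these states are antisymmetric. The complete massless spectrum charged under $U(4)^3$ is given in Table~\ref{spec}. Its chiral part is that of Model I, and it is neutral under the hidden group.

\begin{table}[ht]
\caption{All massless chiral multiplets charged under $U(4)_a\times U(4)_b\times U(4)_c$. The last column gives the parity under the reflection of any one torus.}
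\label{spec}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Field & Representation & $(Q_a,Q_b,Q_c)$ & Parity\\
\hline\hline
$X_{ab}$ & $3\times(4,\ov4,1)$ & $(1,-1,0)$ & $-$\\
$X_{bc}$ & $3\times(1,4,\ov4)$ & $(0,1,-1)$ & $-$\\
$X_{ca}$ & $3\times(\ov4,1,4)$ & $(-1,0,1)$ & $-$\\
\hline
$A_a,\ \tilde A_a$ & $3\times(6,1,1)$ each & $(\pm2,0,0)$ & $+$\\
$A_b,\ \tilde A_b$ & $3\times(1,6,1)$ each & $(0,\pm2,0)$ & $+$\\
$A_c,\ \tilde A_c$ & $3\times(1,1,6)$ each & $(0,0,\pm2)$ & $+$\\
\hline
\end{tabular}
\end{center}
\end{table}

The hidden sector provides an independent check. We have $I_{hh'}=72$ and $I_{hO6}=56$, so $U(4)_h$ has 64 antisymmetric and 8 symmetric tensors, with total cubic anomaly $+64$. We also have $I_{hf}=-1$ for all ten stacks $f$, and $I_{hd}=I_{hd'}=-1$. This gives $20+36+8=64$ antifundamentals, and the anomaly cancels.

A combination $\sum_\sigma k_\sigma Q_\sigma$ of the $U(1)$ factors stays massless only if $\sum_\sigma k_\sigma N_\sigma([\Pi_\sigma]-[\Pi_{\sigma'}])=0$ \cite{IMR}. The twisted parts of these differences are proportional to $m^iv^j\otimes v^k$. For $i=1$ they are
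\begin{equation}
0~,\qquad-\bx\otimes\by~,\qquad\by\otimes\bx~,\qquad\bz\otimes\bz
\label{odd}
\end{equation}
for $a$, $b$, $c$, $h$, respectively. The last three are linearly independent, and the one for $a$ is nonzero in the sector $i=2$. Therefore all four $U(1)$ factors are massive, and the massless observable gauge group is $SU(4)^3$.

\section{Phenomenology of the $G^3$ Model}

\subsection{Unification of the Gauge Couplings}

At tree level, $1/g_\sigma^2$ is proportional to the volume of the cycle. Equation~(\ref{chi}) therefore gives $g_a=g_b=g_c\equiv g$ for all values of the K\"ahler moduli. If the three K\"ahler moduli are also equal, the cyclic permutation is a symmetry of the entire vacuum, hidden sector included. The equality of the couplings then holds to all orders, including the string thresholds. This completes the proof of (B).

As in any toroidal model, $g^2$ is of order $M_s/M_{Pl}$. There is now no anti-brane tying $M_s$ to the soft masses, so the constraint that gave $\alpha_{\rm GUT}\sim10^{-8}$ in Ref.~\cite{LL} is absent.

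\subsection{Breaking of the Gauge Symmetry}

We use two standard properties of the effective theory.

First, the dilaton and the complex structure moduli are paired with RR axions, so they do not appear in the perturbative superpotential \cite{BDLR,KKLM}. The superpotential $W$ of the open string fields is therefore given by disk amplitudes, and it is a sum of single traces. There are no massless messengers, so no trace mixes observable and hidden fields. We set the hidden fields to zero.

Second, the complex structure moduli generate Fayet-Iliopoulos terms $\xi_\sigma$, proportional to the imaginary parts of the periods of the holomorphic three-form \cite{KM}. To first order, the twisted moduli enter $\xi_\sigma$ through the same tensors $m^iv^j\otimes v^k$ as above. These are linearly independent, so $\xi_a,\xi_b,\xi_c,\xi_h$ can be given arbitrary small values. We always take $\xi_h=0$.

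With canonically normalized fields and sums over the three flavors, the D-terms are
\begin{equation}
D_a=X_{ab}X_{ab}^\dagger-X_{ca}^\dagger X_{ca}+A_aA_a^\dagger-\tilde A_a^\dagger\tilde A_a-\xi_a{\bf 1}
\label{Dterm}
\end{equation}
and its cyclic images. The main result is:

\medskip
{\it For any values of the K\"ahler moduli, the fields of Table~\ref{spec} have a direction that is D- and F-flat to all orders in string perturbation theory and breaks $SU(4)^3$ to $SU(3)_C\times SU(2)_L\times U(1)_Y$. The net chiral spectrum is three SM families.}
\medskip

Let $E_{jk}$ be the $4\times4$ matrix units, and let $J_{jk}=E_{jk}-E_{kj}$. Let $\alpha,\beta,\gamma,\rho_0,\rho_1,\rho_2$ be unit vectors in the respective three-dimensional flavor spaces, with $\rho_1\perp\rho_2$. For a small parameter $t$ we take
\begin{gather}
\langle X_{ab}\rangle=t\,\alpha\,E_{44}~,\qquad
\langle X_{bc}\rangle=t\,\beta\,E_{44}~,\qquad
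\langle X_{ca}\rangle=t\,\gamma\,E_{34}~,\nonumber\\
\langle A_b\rangle=t\,\rho_0\,(J_{12}+J_{43})~,\qquad
\langle A_c\rangle=t\,(\rho_1J_{41}+\rho_2J_{42})~.
\label{vev}
\end{gather}
All other fields vanish. The flavor vectors will be fixed below.

\bigskip
\noindent I. D-flatness
\medskip

Substitution in Eq.~(\ref{Dterm}) gives
\begin{align}
D_a&=|t|^2(E_{44}-E_{44})-\xi_a{\bf 1}~,\nonumber\\
D_b&=|t|^2(E_{44}-E_{44}+{\bf 1})-\xi_b{\bf 1}~,\\
D_c&=|t|^2(E_{33}-E_{44}+E_{11}+E_{22}+2E_{44})-\xi_c{\bf 1}~.\nonumber
\end{align}
These vanish for $\xi_a=0$ and $\xi_b=\xi_c=|t|^2$.

Corrections to the K\"ahler potential do not spoil this. The solution lies on a closed orbit of the complexified $SU(4)^3$, and such an orbit also contains a solution of the corrected non-abelian D-term equations, with the same unbroken group \cite{LT}. The abelian equations are solved by readjusting the $\xi_\sigma$. Neither operation affects F-flatness.

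\bigskip
\noindent II. F-flatness
\medskip

Draw a vertex $\sigma_j$ or $\sigma'_j$ for each Chan-Paton index of the observable stacks and their images. Each component of a massless field is then an arrow. By Table~\ref{spec}, the only types of arrow are
\begin{equation}
a\to b\to c\to a~,\qquad a'\leftarrow b'\leftarrow c'\leftarrow a'~,\qquad
\sigma\rightleftarrows\sigma'\quad(\sigma=a,b,c)~.
\label{arrows}
\end{equation}
Every monomial in $W$ is a closed oriented path. The arrows that have VEVs are
\begin{equation}
c_3\to a_4\to b_4\to c_4\to c'_1~,\qquad c_4\to c'_2~,\qquad b_4\to b'_3~,\qquad b_1\to b'_2~,
\label{tree}
\end{equation}
together with their orientifold images, which involve a disjoint set of vertices. This graph has no closed path. Thus $W$ vanishes on the VEVs for all values of the closed string moduli, and the F-terms of those moduli vanish too.

An open string F-term needs a path in (\ref{tree}) that is closed by one further arrow from (\ref{arrows}). A path of length one would give a mass term, and there is none for massless fields. The longer paths are
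\begin{equation}
\begin{array}{ll}
{\rm length\ 2:}& c\,a\,b~,\quad a\,b\,c~,\quad a\,b\,b'~,\quad b\,c\,c'~;\\
{\rm length\ 3:}& c\,a\,b\,c~,\quad c\,a\,b\,b'~,\quad a\,b\,c\,c'~;\\
{\rm length\ 4:}& c\,a\,b\,c\,c'~.
\end{array}
\end{equation}
There are no massless adjoints, and no massless fields between a stack and the image of a different stack. So only $cab$, $abc$ and $cabcc'$ can be closed. Out of the whole superpotential we need to consider just two terms,
\begin{equation}
W_3\sim\tr\,(X_{ca}X_{ab}X_{bc})~,\qquad W_5\sim\tr\,(X_{ca}X_{ab}X_{bc}A_c\tilde A_c)~.
\end{equation}

Cubic couplings factorize over the three tori \cite{CIM}. By Table~\ref{sectors}, the flavor index of $X_{ab}$ comes from the third torus alone. Likewise, those of $X_{bc}$ and $X_{ca}$ come from the first and the second torus. The coefficient of $W_3$ is therefore a product $\lambda_3(\alpha)\lambda_1(\beta)\lambda_2(\gamma)$ of three linear forms. The paths $cab$ and $abc$ both contain $\langle X_{ab}\rangle$, so both F-terms are proportional to $\lambda_3(\alpha)$. They vanish if $\alpha$ lies in a two-dimensional subspace $K\subset\ker\lambda_3$.

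The coefficient of $W_5$ defines a $3\times3$ matrix $M(\alpha\otimes\beta\otimes\gamma)$, whose two indices are the flavors of $\tilde A_c$ and $A_c$. It depends linearly on the tensor $\alpha\otimes\beta\otimes\gamma$. The remaining F-term equations are
\begin{equation}
M(\alpha\otimes\beta\otimes\gamma)\,\rho_1=M(\alpha\otimes\beta\otimes\gamma)\,\rho_2=0~.
\label{last}
\end{equation}
They have an orthonormal solution $\rho_1,\rho_2$ exactly when ${\rm rank}\,M\le1$.

This can be arranged whatever the quintic couplings are. The product tensors in $K\otimes{\mathbb C}^3\otimes{\mathbb C}^3$ form an irreducible affine cone $V$ of dimension $2+3+3-2=6$. The matrices of rank at most one form an irreducible variety of codimension 4 in ${\mathbb C}^9$. The affine dimension theorem (Ref.~\cite{Hart}, Proposition I.7.1) states that each component of the intersection of two varieties of dimensions $r$ and $s$ in ${\mathbb C}^n$ has dimension at least $r+s-n$. Apply it to the graph of $M$ over $V$ and to the locus where the matrix has rank at most one. These meet at the origin, so they meet in dimension at least $6-4=2$. Hence there is a nonzero tensor $\alpha\otimes\beta\otimes\gamma\in V$ with ${\rm rank}\,M\le1$.

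We normalize its three factors and choose $\rho_1,\rho_2$ in the kernel of $M$. The vector $\rho_0$ is arbitrary. All F-terms now vanish, to all orders in $t$.

\bigskip
\noindent III. Unbroken Group and Spectrum
\medskip

The three bifundamental VEVs force an unbroken transformation to multiply $a_4$, $b_4$, $c_3$ and $c_4$ by a common phase. The two flavors of $\langle A_c\rangle$ then force $c_1$ and $c_2$ to have the opposite phase. Finally, $\langle A_b\rangle$ gives $b_3$ the opposite phase and restricts the block $(b_1,b_2)$ to $SU(2)$. The stabilizer in $U(4)^3$ is thus $U(3)\times SU(2)\times U(1)$. Its part inside the massless $SU(4)^3$ is $SU(3)_C\times SU(2)_L\times U(1)_Y$, with
\begin{equation}
Y={\rm diag}\left(\tfrac16,\tfrac16,\tfrac16,-\tfrac12\right)_a\oplus
{\rm diag}\left(0,0,\tfrac12,-\tfrac12\right)_b\oplus
{\rm diag}\left(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12\right)_c~.
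\label{hyper}
\end{equation}
The generator is traceless on each stack, so the hypercharge boson has no St\"uckelberg mass.

Write $Q,U,D,L,E$ for the left-handed SM representations $(3,2)_{1/6}$, $(\ov3,1)_{-2/3}$, $(\ov3,1)_{1/3}$, $(1,2)_{-1/2}$, $(1,1)_1$, and $S$ for a singlet. Each flavor decomposes as
\begin{align}
X_{ab}&\to Q+\ov U+\ov D+L+\ov E+S~, & A_a,\tilde A_a&\to D+\ov D~,\nonumber\\
X_{bc}&\to2(L+\ov L)+2(E+\ov E)+4S~, & A_b,\tilde A_b&\to L+\ov L+2S~,\\
X_{ca}&\to2U+2D+2E+2S~, & A_c,\tilde A_c&\to E+\ov E+4S~.\nonumber
\end{align}
The multiplets that are eaten or become massive form real representations. The net chiral content is therefore $3\,(Q+U+D+L+E)$. Every other observable massless state is a singlet or belongs to a vector-like pair with SM quantum numbers, and the pairs $L+\ov L$ include candidate Higgs doublets. No fractionally charged exotics occur. This proves the SM part of (C).

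From Eq.~(\ref{hyper}) we have $2\,\tr\,Y^2=\frac23+1+2=\frac{11}3$. At tree level, and up to corrections of order $|t|^2/M_s^2$,
\begin{equation}
g_3^2=g_2^2=\tfrac{11}3\,g_Y^2=g^2~,\qquad\sin^2\theta_W=\tfrac3{14}~.
\label{angle}
\end{equation}
The same weak angle arises for D3-branes at a $Z_3$ singularity \cite{AIQU}.

\bigskip
\noindent IV. The Pati-Salam Direction
\medskip

The first step of the breaking chain suggested in Ref.~\cite{LL} is also realized exactly. Let $\sigma_r$ be the Pauli matrices acting on the indices $3,4$, and let $\rho,\rho'$ be unit flavor vectors. In an orthonormal flavor basis for $X_{bc}$, take
\begin{equation}
\langle X_{bc}^{\,r}\rangle=t\;{\rm diag}(0,0,\sigma_r)~,\qquad
\langle A_b\rangle=\sqrt3\,t\,\rho\,J_{12}~,\qquad
\langle A_c\rangle=\sqrt3\,t\,\rho'J_{34}~.
\end{equation}
The D-terms vanish for $\xi_b=3|t|^2$ and $\xi_a=\xi_c=0$. The VEVs again form no closed path. The only path of length greater than one that can be closed is $b\,c\,c'\,b'$, which corresponds to $\tr\,(X_{bc}A_cX_{bc}^T\tilde A_b)$.

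The reflection of a single torus reverses the holomorphic three-form, so it is an R-symmetry of the disk amplitudes under which $W$ is odd. By Table~\ref{spec} this quartic operator is even, and hence it is absent. The direction is therefore flat to all orders. It leaves the continuous group $SU(4)_C\times SU(2)_L\times SU(2)_R$ unbroken, with three net families and with $g_4=g_L=g_R$ at leading order.

\subsection{Remaining Problems}

The weak angle (\ref{angle}) is not the canonical $3/8$, and we have not shown that it can be matched to low-energy data. The canonical Pati-Salam hypercharge cannot be reached with the massless fields. For that embedding, the only SM singlets charged under $U(4)_a$ lie in $X_{ca}$. The color block of $D_a=0$ then gives $\xi_a=0$, and the remaining entry gives $\langle X_{ca}\rangle=0$.

Some vector-like matter stays massless in perturbation theory, for example the color triplets in $A_a$ and $\tilde A_a$. The cubic Yukawa coupling has rank one. At the symmetric point each $SU(4)$ has the one-loop coefficient $12-12-6=-6$. This improves on the value $-12$ of Model I with its three adjoints, but the theory is not asymptotically free.

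Finally, all our statements are perturbative. The cycles of the hidden $USp$ factors are 31 times smaller than the observable ones, so for a realistic $\alpha_{\rm GUT}$ these factors are strongly coupled near the string scale. We have not studied their dynamics, D-brane instantons, supersymmetry breaking, or the stabilization of the remaining moduli.

\section{Discussion and Conclusions}

On the orientifold without discrete torsion, the three-family spectrum of Ref.~\cite{LL} determines the observable branes uniquely, and for $N\ge3$ these admit no supersymmetric completion. With discrete torsion, the same chiral spectrum arises from the rigid branes of Table~\ref{model}. All RR and NSNS tadpoles cancel, the adjoint fields disappear, the hidden sector has no massless messengers, and supersymmetry itself selects the moduli at which the three couplings unify.

The model meets all four requirements for a natural GUT. In particular, its massless fields break $SU(4)^3$ to exactly the SM group along a direction that is flat to all orders, leaving three net families. The proof uses only the absence of certain massless fields, the factorization of the cubic coupling and a dimension count. It should therefore be useful for other rigid-brane models, where adjoint breaking is unavailable. The main open problems are to give masses to the vector-like states and to obtain a realistic weak angle.

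\end{document}
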